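\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\set{\{}{\}}
\newcommand{\f}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of a lower bound theorem]{A short proof of the lower bound theorem for $d$-polytopes with $2d+2$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the lower bound theorem of Pineda-Villavicencio, Tritama, Wang, and Yost for the number of $k$-faces of a $d$-polytope with $2d+2$ vertices, including its equality statement. The proof handles all $d\ge 3$ and all $1\le k\le d-2$ together, and assumes only textbook facts about polytopes.

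For polytopes with at least $d+3$ facets, the same argument covers every number of vertices from $2d+1$ to $3d-1$. It therefore also proves the later theorem of Pineda-Villavicencio and Wang for these polytopes.
\end{abstract}

\maketitle

\section{Introduction}

All polytopes in this paper are convex, and are considered up to combinatorial equivalence. We write $f_k(P)$ for the number of $k$-faces of a polytope $P$, $T(d)$ for the $d$-simplex, and $[a\ldots b]$ for $\set{a,a+1,\ldots,b}$.

A $d$-polytope with $d+s$ vertices, where $s\in[1\ldots d]$, has at least
\begin{equation*}
\theta_k(d+s,d):=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}
\end{equation*}
faces of dimension $k$. This was conjectured by Gr\"unbaum~\cite[Sec.~10.2]{Gru03} and proved by Xue~\cite{Xue21}. The bound is attained by the \textit{triplex} $M(s,d-s)$, the $(d-s)$-fold pyramid over $T(1)\times T(s-1)$.

Beyond $2d$ vertices, two families of polytopes compete for the minimum. The first comes from \textit{truncating} a vertex of a triplex, that is, cutting it off with a hyperplane. A vertex of a $d$-polytope is \textit{simple} if it lies in exactly $d$ facets. For $\ell\in[1\ldots d-1]$, let $J(\ell+1,d)$ be the result of truncating a simple vertex of $M(\ell+1,d-\ell-1)$. It has $2d+\ell$ vertices and $d+3$ facets, and for $k\in[1\ldots d-1]$ it has
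\begin{equation*}
\eta_k(2d+\ell,d):=\binom{d+1}{k+1}+2\binom{d}{k+1}-\binom{d-\ell}{k+1}
\end{equation*}
faces of dimension $k$. Truncating a nonsimple vertex of $M(2,d-2)$ gives a polytope $A(d)$ with $2d+2$ vertices. The second family consists of the polytopes with $d+2$ facets, whose structure is classical.

\begin{lemma}[{\cite[Sec.~6.1]{Gru03}}, in dual form]\label{lem:structure}
Every $d$-polytope with $d+2$ facets is a $(d-m-n)$-fold pyramid over $T(m)\times T(n)$, for some $m,n\ge 1$ with $m+n\le d$.
\end{lemma}

Pineda-Villavicencio~\cite[Prob.~8.7.11]{Pin24} conjectured that $J(\ell+1,d)$ has the fewest $k$-faces among the $d$-polytopes with $2d+\ell$ vertices and at least $d+3$ facets. For $\ell=1$ this is due to Pineda-Villavicencio and Yost~\cite{PinYos22} and to Xue~\cite{Xue24}. Our subject is the theorem of Pineda-Villavicencio, Tritama, Wang, and Yost for $\ell=2$. To state it, put
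\begin{align*}
\tau_k(2d+2,d)&:=\binom{d+1}{k+1}+\binom{d}{k+1}+\binom{d-1}{k+1}\\
&\qquad-\binom{\ceil{(d+1)/2}-1}{k+1}-\binom{\ceil{(d+1)/2}-2}{k+1}.
\end{align*}

\begin{theorem}[{\cite[Thm.~3]{PTWY26}}]\label{thm:main}
Let $P$ be a $d$-polytope with $2d+2$ vertices, where $d\ge 3$, and let $k\in[1\ldots d-2]$.
\begin{enumerate}[{\rm (i)}]
\item If $f_{d-1}(P)\ge d+3$, then
\[f_k(P)\ge \eta_k(2d+2,d)=f_k(J(3,d))=f_k(A(d)),\]
and equality for a single $k$ forces $f_{d-1}(P)=d+3$.
\item If $f_{d-1}(P)=d+2$, then $f_k(P)\ge\tau_k(2d+2,d)$. Equality holds for all $k$ if $d$ is odd and $P$ is the $(d-a)$-fold pyramid over $T(2)\times T(a-2)$ with $a=\floor{(d+3)/2}+1$.
\end{enumerate}
\end{theorem}

The difficulty lies in Part (i). Its proof in \cite{PTWY26} is a long case analysis over pairs of facets. It relies on the theorems for at most $2d$ and for $2d+1$ vertices, the case $k=1$ from \cite{PinUgoYos22}, Barnette's lower bound theorem~\cite{Bar73}, a degree bound for super-Kirkman polytopes, and classifications in dimensions up to five. Pineda-Villavicencio and Wang~\cite{PinWan25} have since proved the conjecture for every $\ell$, again by a long case analysis, now combined with a shelling argument.

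We use none of these results. Our starting point is Xue's idea of counting the faces that meet a given set of at most $d$ vertices \cite[Prop.~3.1]{Xue21}, and the proof has three steps.
\begin{enumerate}[(1)]
\item Xue's bound extends to sets of up to $3d-3$ vertices (Proposition~\ref{prop:sets}).
\item For at most $d$ vertices forming the complement of a face, one term of the bound can be raised to $\binom{d-1}{k}$, provided that at least $d+2$ facets meet the set (Proposition~\ref{prop:gain}).
\item A $d$-polytope with at least $2d+2$ vertices has a facet with at least four vertices outside it (Lemma~\ref{lem:small-facet}).
\end{enumerate}
Part (i) then follows by counting the faces inside and outside that one facet. Step (3) removes the need to study large facets or pyramids. Nothing is saved by assuming $\ell=2$, so we prove Part (i) for all $\ell\in[1\ldots d-1]$ (Theorem~\ref{thm:general}). The binomial comparisons are collected in Section~\ref{sec:comb}.

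\section{Polytopes with $d+2$ facets}\label{sec:dplus2}

We first put the known face numbers of these polytopes \cite[Sec.~6.1]{Gru03} in a form with no negative terms.

\begin{lemma}\label{lem:rectangle}
If $P$ is a $(d-m-n)$-fold pyramid over $T(m)\times T(n)$, then, for $k\ge 0$,
\[f_k(P)=\binom{d+1}{k+1}+\sum_{i=1}^{m}\sum_{j=1}^{n}\binom{d+1-i-j}{k}.\]
\end{lemma}

\begin{proof}
Let $g_P(x):=\sum_{k=0}^{d}f_k(P)(x-1)^k$. This polynomial is multiplicative over Cartesian products, and $g_{T(m)}=1+x+\cdots+x^m$. Hence, when $d=m+n$,
\[g_P=\sum_{i=0}^{m}\sum_{j=0}^{n}x^{d-i-j}=\sum_{i=0}^{d}x^i+\sum_{i=1}^{m}\sum_{j=1}^{n}x^{d+1-i-j},\]
where we separated the terms with $i=0$ or $j=n$. Taking a pyramid replaces $g_P$ by $xg_P+1$, so the last expression is valid for all $d\ge m+n$. Now expand in powers of $x-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $m,n$ from Lemma~\ref{lem:structure}. Lemma~\ref{lem:rectangle} with $k=0$ gives $mn=d+1$, so $m,n\ge 2$ because $m+n\le d$. Thus each integer in $[3\ldots m+n-1]$ occurs at least twice among the $d+1$ sums $i+j$. Listed in increasing order, these sums are therefore termwise at most $2,3,3,4,4,\ldots$. Keeping only the first $2h$ of them, where $h:=\floor{(d+1)/2}$, and using \eqref{eq:sum}, we get
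\[f_k(P)\ge\binom{d+1}{k+1}+\sum_{j=1}^{h}\left[\binom{d-j}{k}+\binom{d-1-j}{k}\right]=\tau_k(2d+2,d).\]
Equality holds when $d$ is odd and $(m,n)=(2,h)=(2,a-2)$.
\end{proof}

Lemma~\ref{lem:rectangle} also confirms the face numbers of the examples in Part (i). With $(m,n)=(1,s-1)$ it gives $f_k(M(s,d-s))=\theta_k(d+s,d)$. For $k\in[1\ldots d-1]$, truncating a vertex $v$ of a $d$-polytope $P$ increases $f_k$ by $f_k(P/v)$, where $P/v$ is the vertex figure at $v$. This figure is $T(d-1)$ at a simple vertex, and $M(2,d-3)$ at a nonsimple vertex of $M(2,d-2)$. Therefore
\begin{align*}
f_k(J(\ell+1,d))&=\theta_k(d+\ell+1,d)+\binom{d}{k+1}=\eta_k(2d+\ell,d),\\
f_k(A(d))&=\theta_k(d+2,d)+\theta_k(d+1,d-1)=\eta_k(2d+2,d).
\end{align*}

\section{Lower bounds for sets of vertices and auxiliary results}

For a set $S$ of vertices of a $d$-polytope $P$, let $N_k(P,S)$ be the number of $k$-faces of $P$ that meet $S$; here $P$ counts as a face of itself. A face \textit{misses} the vertices that it does not contain. Besides the basic properties of the graph of a polytope, we use the following standard facts; see \cite{Gru03,Zie95} for background.
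\begin{enumerate}[(F1)]
\item Each facet of a face $K$ of $P$ is the intersection of $K$ with a facet of $P$. Consequently, each $j$-face is the intersection of $d-j$ facets, and for any distinct vertices $u,v$ some facet contains $u$ and misses $v$.
\item If $R$ is a facet of $P$, then each $(k-1)$-face of $R$ is $R\cap K$ for some $k$-face $K$ of $P$.
\item For each vertex $v$ and each $k\ge1$, we have $N_k(P,\set{v})=f_{k-1}(P/v)\ge\binom{d}{k}$. Equality for some $k\in[1\ldots d-1]$ forces $P/v$ to be a simplex, which means that $v$ is simple.
\end{enumerate}

One piece of notation lets us carry the equality cases along with the inequalities. For sequences $x=(x_k)_{k\ge1}$ and $y=(y_k)_{k\ge 1}$, write $x\succeq y$ if, for every $k\ge1$,
\[x_k\ge y_k,\qquad\text{and}\qquad x_k=y_k\ \text{ implies }\ x_{k+1}=y_{k+1}.\]
This relation is transitive, and two such relations can be added. Put
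\[N(P,S):=\bigl(N_k(P,S)\bigr)_{k\ge 1}\qquad\text{and}\qquad\beta(i):=\left(\binom{i}{k}\right)_{k\ge1}.\]
If $i\ge j\ge 1$, then $\beta(i)\succeq\beta(j)$.

The next lemma restates, for sets of vertices, the way Xue divides faces by a facet and treats equality \cite[Secs.~3--4]{Xue21}.

\begin{lemma}\label{lem:split}
If $G$ is a facet of $P$, then $N(P,S)\succeq N(P,S\setminus G)+N(G,S\cap G)$.
\end{lemma}

\begin{proof}
The difference between the two sides counts the faces that meet $S$, are disjoint from $S\setminus G$, and do not lie in $G$. Suppose that $K$ is such a face of dimension $k+1\ge2$, and take $v\in K\cap S$. At least two facets of $K$ contain $v$, and at most one of them lies in the proper face $K\cap G$. So there is also such a face of dimension $k$.
\end{proof}

For $d\ge 2$, let $\Lambda(d)$ be the following list of $3d-3$ integers, made up of three \textit{runs} (the last is empty if $d=2$):
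\[\Lambda(d):=(d,d-1,\ldots,1;\quad d-1,d-2,\ldots,1;\quad d-2,d-3,\ldots,1).\]
Let $\f(n,d)$ be the sum of $\beta(\lambda)$ over the first $n$ terms $\lambda$ of $\Lambda(d)$, and let $\f_k(n,d)$ be its $k$th entry. For $n\le d$, the inequality below is \cite[Prop.~3.1]{Xue21}.

\begin{proposition}\label{prop:sets}
Let $P$ be a $d$-polytope with $d\ge2$, and let $S$ be a proper subset of its vertices of size $n\in[1\ldots 3d-3]$. Then $N(P,S)\succeq\f(n,d)$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $d$ at once. The case $n=1$ is (F3). If $d=2$, then $S$ meets at least $n+1=\f_1(n,2)$ edges, and the two sides agree for $k\ge 2$. So let $n\ge2$ and $d\ge3$.

As the graph of $P$ is connected, some edge has exactly one end in $S$. This edge is the intersection of $d-1$ facets, which between them miss the other $n-1$ vertices of $S$. Hence one of these facets, say $G$, misses $a\ge (n-1)/(d-1)$ vertices of $S$. With $b:=n-a$, this says that $b\le a(d-2)+1$. Since $G$ contains the edge, $S\cap G$ is a nonempty proper subset of the vertices of $G$. Thus $a,b\ge1$, and Lemma~\ref{lem:matching} applies; in particular, $b\le 3(d-1)-3$. By Lemma~\ref{lem:split}, the induction hypothesis, and Lemma~\ref{lem:matching},
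\[N(P,S)\succeq\f(a,d)+\f(b,d-1)\succeq\f(n,d).\qedhere\]
\end{proof}

We now bring in the number of facets. In the proof below, Case 1 uses the idea from \cite[Claim~2]{PTWY26} of dividing the vertices outside one facet by a second facet. The estimate \eqref{eq:nonsimple} at a nonsimple vertex plays a similar role in \cite{PinWanYos25}.

\begin{proposition}\label{prop:gain}
Let $S$ be the set of vertices of a $d$-polytope $P$ outside a nonempty face $F$. Suppose that $S$ has size $q\in[2\ldots d]$ and meets at least $d+2$ facets. Then, for each $k\in[1\ldots d-1]$,
\begin{equation}\label{eq:gain}
N_k(P,S)\ge\f_k(q-1,d)+\binom{d-1}{k},
\end{equation}
with equality only if $S$ meets exactly $d+2$ facets.
\end{proposition}

\begin{proof}
We use induction on $q$. If $q=2$, the right-hand side is $\f_k(2,d)$. Since $N_{d-1}(P,S)>d+1=\f_{d-1}(2,d)$, Proposition~\ref{prop:sets} gives strict inequality for all $k\le d-1$. If $k=d-1$, the right-hand side is at most $d+2$ and the statement is immediate. So let $q\ge3$ and $k\le d-2$.

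\medskip
\noindent\textbf{Case 1.} \textit{Some facet meets $S$ and misses $a\ge2$ vertices of $S$.}

By Lemma~\ref{lem:split} and Proposition~\ref{prop:sets},
\[N(P,S)\succeq\f(a,d)+\f(q-a,d-1)\succeq\f(q-1,d)+\beta(d-1).\]
For the second step, cancel $\f(a,d)+\beta(d-1)$. Each side is left with $q-a-1$ consecutive terms, descending from $\beta(d-2)$ on the left and from $\beta(d-a)$ on the right. This proves \eqref{eq:gain}. Equality at $k$ implies equality at $d-1$, that is, $N_{d-1}(P,S)=d+2$.

\medskip
\noindent\textbf{Case 2.} \textit{Every facet that meets $S$ misses at most one vertex of $S$.}

The set $S$ contains two adjacent vertices $u,v$. To see this, take an affine function that is zero on $F$ and positive on $S$. Either it is constant on $S$, and then $S$ is the vertex set of a face, or some vertex of $S$ has a neighbour with a larger value.

Every facet meeting $S$ contains $u$ or $v$, whereas two adjacent simple vertices lie in only $d+1$ facets altogether. So we may assume that $v$ is nonsimple. Then $P/v$ has at least $d+1$ vertices, and
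\begin{equation}\label{eq:nonsimple}
N_k(P,\set{v})\ge\binom{d}{k}+\binom{d-2}{k-1}=\binom{d}{k}+\binom{d-1}{k}-\binom{d-2}{k}.
\end{equation}
This is clear for $k=1$; for $k\ge2$, apply Proposition~\ref{prop:sets} to $d$ vertices of $P/v$.

Let $S':=S\setminus\set{v}$, and let $X$ be the number of $k$-faces that meet $S'$ and miss $v$. Since $\f_k(q-1,d)=\binom{d}{k}+\f_k(q-2,d-1)$, it remains to show that
\begin{equation}\label{eq:rest}
X\ge\f_k(q-2,d-1)+\binom{d-2}{k},
\end{equation}
with equality only if $S$ meets exactly $d+2$ facets. Choose a facet $G$ that contains $u$ and misses $v$. Then $S'\subset G$.

\textbf{Suppose that $G$ is the only facet that meets $S$ and misses $v$.} Any other facet $H$ meeting $S$ contains $v$ and, as $q\ge3$, a vertex $w\in S'$. By (F1), some facet of $H$ contains $w$ and misses $v$, and it can only be $H\cap G$. These ridges $H\cap G$ are distinct facets of $G$ that meet $S'$, so
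\[N_{d-2}(G,S')\ge N_{d-1}(P,S)-1\ge (d-1)+2.\]
The set $S'$ consists of the vertices of $G$ outside the face $F\cap G$, which is nonempty because $q-1<d$. Since $X\ge N_k(G,S')$, the induction hypothesis gives \eqref{eq:rest}. Equality forces $N_{d-2}(G,S')=d+1$, and hence $N_{d-1}(P,S)=d+2$.

\textbf{Suppose that a second facet $H$ meets $S$ and misses $v$.} Then $S'\subset G\cap H$. Let $R$ be a facet of $H$ containing $G\cap H$. By (F2), at least $N_{k-1}(R,S')$ of the $k$-faces of $H$ meet $S'$ and do not lie in $R$; hence they do not lie in $G$. Thus $X\ge N_k(G,S')+N_{k-1}(R,S')$. Moreover,
\begin{align*}
N_k(G,S')&\ge\f_k(q-1,d-1)=\f_k(q-2,d-1)+\binom{d-q+1}{k},\\
N_{k-1}(R,S')&\ge\sum_{i=d-q+1}^{d-2}\binom{i}{k-1}=\binom{d-1}{k}-\binom{d-q+1}{k}.
\end{align*}
The first line is Proposition~\ref{prop:sets}. The second is clear for $k=1$, and for $k\ge 2$ it is Proposition~\ref{prop:sets} applied in $R$ to $q-2$ vertices of $S'$. Adding the two lines gives \eqref{eq:rest} with strict inequality, because $\binom{d-1}{k}>\binom{d-2}{k}$.
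\end{proof}

The last ingredient supplies the facet from which we count.

\begin{lemma}\label{lem:small-facet}
Let $d\ge1$, and suppose that every facet of a $d$-polytope $P$ misses at most three vertices. Then $f_0(P)\le 2d+1$, with equality only if every facet misses exactly three vertices.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. By (F1), the facets of $P$ inherit the hypothesis, so each has at most $2d-1$ vertices. If each has at most $2d-2$ vertices, both assertions follow.

Otherwise some facet $F$ has $2d-1$ vertices, and by induction every facet of $F$ misses three vertices of $F$. Every facet of $P$ other than $F$ then misses three vertices of $F$, and so contains all the vertices outside $F$. Distinct vertices cannot lie in exactly the same facets. Hence there is only one vertex outside $F$, and $f_0(P)=2d$.
\end{proof}

\section{Proof of the main theorem}

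After Section~\ref{sec:dplus2}, what remains of Theorem~\ref{thm:main} is the case $\ell=2$ of the following statement, first proved for all $\ell$ in \cite{PinWan25}.

\begin{theorem}[General form of Theorem~\ref{thm:main}(i)]\label{thm:general}
Let $d\ge3$, $\ell\in[1\ldots d-1]$, and $k\in[1\ldots d-2]$. If a $d$-polytope $P$ has $2d+\ell$ vertices and at least $d+3$ facets, then $f_k(P)\ge\eta_k(2d+\ell,d)$. If equality holds, then $P$ has exactly $d+3$ facets.
\end{theorem}

\begin{proof}
Let $F$ be a facet with the fewest vertices, let $S$ be the set of vertices outside $F$, and put $q:=\#S$ and $b:=f_0(F)-1$. Then $q+b=2d+\ell-1$ and $b\ge d-1$. By Lemma~\ref{lem:small-facet}, we have $q\ge4$ if $\ell\ge2$, and $q\ge3$ if $\ell=1$. This gives $b\le 3d-6$ and $b\le 2d-3$, respectively, so in both cases
\begin{equation}\label{eq:range}
b\le 3(d-1)-3\qquad\text{and}\qquad b\le (q-1)(d-2)+1.
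\end{equation}
Each face of $P$ either meets $S$ or lies in $F$. In particular, $S$ meets exactly $f_{d-1}(P)-1\ge d+2$ facets. Applying Proposition~\ref{prop:sets} to all but one of the vertices of $F$, we obtain
\begin{equation}\label{eq:count}
f_k(P)=N_k(P,S)+f_k(F)\ge N_k(P,S)+\f_k(b,d-1).
\end{equation}

\textbf{Suppose that $q\le d$.} By \eqref{eq:range}, Lemma~\ref{lem:matching} applies with $a=q-1$. Together with \eqref{eq:count}, Proposition~\ref{prop:gain}, and \eqref{eq:eta}, it gives
\begin{align*}
f_k(P)&\ge\binom{d-1}{k}+\f_k(q-1,d)+\f_k(b,d-1)\\
&\ge\binom{d-1}{k}+\f_k(2d+\ell-2,d)=\eta_k(2d+\ell,d).
\end{align*}
In case of equality, $S$ meets exactly $d+2$ facets by Proposition~\ref{prop:gain}, so $P$ has $d+3$ facets.

\textbf{Suppose that $q=d+p$ with $p\ge1$.} Then $b=(d-1)+(\ell-p)$, so $p\le\ell$ and $q\le 2d-1$. By \eqref{eq:count}, Proposition~\ref{prop:sets}, and \eqref{eq:eta},
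\begin{align*}
f_k(P)&\ge\f_k(q,d)+\f_k(b,d-1)\\
&=\binom{d+1}{k+1}+\sum_{i=1}^{p}\binom{d-i}{k}+\binom{d}{k+1}+\sum_{i=1}^{\ell-p}\binom{d-1-i}{k}\ge\eta_k(2d+\ell,d),
\end{align*}
since $d-1-i\ge d-p-i$. In case of equality, $N_k(P,S)=\f_k(q,d)$. Proposition~\ref{prop:sets} then gives $N_{d-1}(P,S)=\f_{d-1}(q,d)=d+2$, and again $P$ has $d+3$ facets.
\end{proof}

\section{Combinatorial identities and inequalities}\label{sec:comb}

All the sums in this paper are evaluated by the following consequence of Pascal's rule:
\begin{equation}\label{eq:sum}
\sum_{i=m}^{n}\binom{i}{k}=\binom{n+1}{k+1}-\binom{m}{k+1}.
\end{equation}
In particular, for $k\ge1$ the first two runs of $\Lambda(d)$ contribute $\binom{d+1}{k+1}$ and $\binom{d}{k+1}$ to $\f_k$. Hence, for $\ell\in[1\ldots d-1]$,
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_k(2d+\ell,d)&=\binom{d+1}{k+1}+\binom{d}{k+1}+\sum_{i=1}^{\ell}\binom{d-i}{k}\\
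&=\f_k(2d+\ell-2,d)+\binom{d-1}{k}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:matching}
Let $d\ge3$, and let $a,b$ be positive integers with $a+b\le 3d-3$ and $b\le a(d-2)+1$. Then $b\le 3(d-1)-3$, and
\[\f(a,d)+\f(b,d-1)\succeq\f(a+b,d).\]
\end{lemma}

\begin{proof}
Write $\Lambda(d)=(\lambda_i)$ and $\Lambda(d-1)=(\mu_i)$. The hypotheses give $b\le d-1$ if $a=1$, $b\le 2d-3$ if $a=2$, and $b\le 3d-6$ if $a\ge3$. So $\mu_b$ exists, and it lies in the $r$th run of $\Lambda(d-1)$ for some $r\le a$. It suffices to pair $\lambda_{a+1},\ldots,\lambda_{a+b}$ with $\mu_1,\ldots,\mu_b$ so that no $\lambda_i$ exceeds its partner.

Let $c:=\lambda_a-1\le d-1$ be the number of terms that follow $\lambda_a$ in its run. If $b\le c$, pair the terms in order. Otherwise $\lambda_{a+1},\ldots,\lambda_{a+b}$ consist of $c,c-1,\ldots,1$, followed by $b-c$ terms beginning at the start of the second or third run of $\Lambda(d)$. Pair these $b-c$ terms in order with $\mu_1,\ldots,\mu_{b-c}$.

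The remaining positive integers $\mu_{b-c+1},\ldots,\mu_b$ can be paired with $c,\ldots,1$ provided that they are distinct. Equal terms in the first $r$ runs of $\Lambda(d-1)$ are at least $d-r$ places apart, so we need only check that $c\le d-r$. If $a\le d$, then $c=d-a\le d-r$. If $a>d$, then $b<2d-3$, so $r\le2$ and $c\le d-2\le d-r$.
\end{proof}

\end{document}
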